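# Moderately interacting kinetic particles with stable noise: propagation of chaos up to the self-interaction threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the main theorem of Hao, Jabir, Menozzi, Röckner and Zhang on particle approximations of kinetic McKean–Vlasov equations with Besov kernels and α-stable noise. We at least double the range of mollification exponents and at least square the particle error in total variation. The mollification error gains a full power of the mollification scale, both pathwise and at positive times. We remove their additional integrability restrictions and their extra hypotheses for pathwise convergence. For a large set of parameters, the new range and the new particle error are optimal.

## 1. Setting and results

### 1.1 The model

Fix $d\ge1$ and $\alpha\in(1,2]$, and write $z=(x,v)\in\mathbb R^{2d}$. For $p=(p_x,p_v)\in[1,\infty]^2$, let $\|\cdot\|_p$ be the norm of $L^{p_v}_vL^{p_x}_x$ and $p'$ the conjugate pair. Put
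$$[p]=\frac{(1+\alpha)d}{p_x}+\frac d{p_v},\qquad Q=(2+\alpha)d.$$
Let $\mathcal R_j$, $j\ge0$, be the Littlewood–Paley blocks associated with $|\xi_x|^{1/(1+\alpha)}+|\xi_v|$. The norm of $B^{\beta,q}_p$ is the $\ell^q$ norm of $2^{j\beta}\|\mathcal R_jf\|_p$, and $B^\beta_p=B^{\beta,\infty}_p$. We use the standard Bernstein, Young and embedding inequalities [1, §2.1].

The standing hypothesis of [1] is:

**(H)** $b\in L^\infty_tB^{\beta_b}_{p_b}$, and $\mu_0\in B^{\beta_0}_{p_0}$ is a probability measure. Here $p_0\le p_b'$, $\beta_b\le0$, $\beta_0\in(-1,0)$, and
$$0<\Lambda:=[p_0]+[p_b]-Q-\beta_0-\beta_b<\alpha-1.$$

Let $L$ be the Lévy process with generator $\Delta^{\alpha/2}$, and consider
$$dX_t=V_t\,dt,\qquad dV_t=F_t(Z_t)\,dt+dL_t,\qquad F_t=b_t*u_t,\quad u_t=\mathrm{Law}(Z_t),\quad u_0=\mu_0. \tag{1}$$
Under (H), there is a weak solution on an interval $[0,T]$ such that
$$\|u_t\|_{B^{\beta,1}_{p_0}}\le C_\beta\, t^{-(\beta-\beta_0)/\alpha}\qquad(\beta\ge0,\ 0<t\le T). \tag{U}$$
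See [2, Theorem 1.3] and [1, (2.1)]. We work on any interval on which (U) holds, which includes the interval used in [1].

Let $\phi$ be a smooth, even, compactly supported probability density. For $\zeta>0$ and $\iota\in\{0,1\}$, put
$$\lambda=N^\zeta,\qquad \phi^t_\lambda(x,v)=\lambda^Q\phi\big(\lambda^{1+\alpha}(x-\iota tv),\lambda v\big),\qquad b^N_t=b_t*\phi^t_\lambda .$$
The case $\iota=1$ is the mollifier of [1], and $\iota=0$ is the ordinary one. The particle system is
$$dX^{N,i}_t=V^{N,i}_tdt,\qquad dV^{N,i}_t=(b^N_t*\mu^N_t)(Z^{N,i}_t)\,dt+dL^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{Z^{N,j}_t}. \tag{2}$$
The initial values $\xi_i\sim\mu_0$ and the noises $L^i$ are all independent. Define
$$\kappa=[p_b]+(1+\iota\alpha)|\beta_b|,\qquad 
\varepsilon=\begin{cases}\lambda^\kappa/N,&\beta_b<0,\\ \lambda^\kappa\log N/N,&\beta_b=0.\end{cases}$$

### 1.2 Previous results

To my knowledge, the best result for (2) under (H) is [1, Theorem 1.2], which builds on the method of Olivera, Richard and Tomašević [3]. It takes $\iota=1$, assumes that $\mu_0$ has all moments, and requires either $p_0>(\alpha,\alpha)$, or $\alpha=2$ and $p_0=(1,1)$. Set
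$$\mathfrak m=\frac1{(p_{x,0}\wedge p_{v,0}\wedge2)\vee\alpha}\ge\frac12,\qquad \theta_\alpha=\big(Q-[p_0\vee\alpha]\big)\vee\kappa .$$
For $\zeta<(1-\mathfrak m)/\theta_\alpha$ and every $\delta>0$, it gives
$$\|\mathrm{Law}(Z^{N,1}_t)-u_t\|_{\rm var}\le C\big(\lambda^{-\beta}+N^{\mathfrak m-1+\delta}\lambda^{\theta_\alpha}\big), \tag{3}$$
for $\beta$ below a threshold that is at most $\alpha-1-\Lambda$. The same bound holds pathwise in $L^2$ under further hypotheses, including $\Lambda<\frac32\alpha-2$ and extra $x$-regularity of $b$.

Related results concern other settings.

- Cazacu, Richard and Tomašević [4] obtain uniform-in-time rates for moderate interactions with $L^k$ kernels.
- For Brownian systems without mollification, Lacker [5] obtains the rate $1/N$ for bounded kernels. Hao, Zhang and Zhao [6] obtain $N^{-1/2}$ for kinetic Kato-class kernels, such as $L^p$ kernels with $[p]<1$.
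- Jiang and Wu [7] treat unmollified repulsive Riesz forces with Brownian noise. For the three-dimensional Coulomb force they reach every exponent below $1/3$.
- Cavallazzi [8] treats nondegenerate stable noise with Hölder coefficients.

These results neither cover the class (H) nor follow from ours.

### 1.3 New results

**Theorem 1.** *Assume (H), (U), and that $\mu_0$ has a finite moment of some positive order. Let $\zeta\kappa<1$. Then, for $N\ge2$, $1\le k\le N$ and $t\in[0,T]$,*
$$\big\|\mathrm{Law}(Z^{N,1}_t,\dots,Z^{N,k}_t)-u_t^{\otimes k}\big\|_{\rm var}\le Ck\left(\frac{\lambda^{-(\alpha-1-\Lambda)}}{1+\lambda t^{1/\alpha}}+\varepsilon+\frac{(k-1)\log N}{N}\right). \tag{4}$$
*The equation with drift $F$, initial value $\xi_1$ and noise $L^1$ has a unique strong solution $Z^1$. For every $m<\infty$,*
$$\Big\|\sup_{t\le T}|Z^{N,1}_t-Z^1_t|\Big\|_{L^m(\Omega)}\le C_m\big(\lambda^{-(\alpha-\Lambda)}+\sqrt\varepsilon\,\log^2N\big). \tag{5}$$
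*The constants do not depend on $N,k,t$. They depend on $b$ only through its norm and the constants in (U).*

This improves (3) in four ways.

1. The range $\zeta<1/\kappa$ is at least twice as large.
2. The term $\varepsilon$ is bounded by a constant times the square of the second term of (3).
3. The mollification exponent is $\alpha-\Lambda$, both pathwise and at each fixed $t>0$. In (3) it is below $\alpha-1-\Lambda$.
4. All of (H) is covered, for both estimates. This includes the cases left open in [1]: small $p_0$, and bounded or position-only kernels with jump noise.

For example, for bounded $b$ and large $\zeta$, (4) gives $N^{-1}\log N$ for every $\alpha$. The best exponent in [1] for $\alpha=2$ is $1/(4d+2)$.

For the three-dimensional Coulomb force with $\alpha=2$ and a bounded, compactly supported initial density, [1, §4] needs a velocity cutoff and reaches exponents below $1/17$. We need no cutoff. Taking $p_b=(p_x,\infty)$ with $p_x\downarrow3/2$, we reach exponents below $1/7$ uniformly in time, and below $1/4$ at fixed times.

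**Theorem 2 (optimality).** *Fix parameters and $\mu_0$ as in (H). If $\iota=1$, assume $(1+\alpha)|\beta_b|\le\alpha d/p'_{x,b}$. If $\iota=0$, assume $\kappa\le Q$. Both conditions hold whenever $\beta_b=0$.*

*(a) There is a kernel $b$ satisfying (H) and (U) such that $\|\mathrm{Law}(Z^{N,1}_T)-u_T\|_{\rm var}$ tends to its maximal value $2$ whenever $\zeta\kappa>1$.*

*(b) If $\zeta>1/Q$ and $\zeta\kappa\le1$, the supremum of this distance over a fixed small ball of $L^\infty_tB^{\beta_b}_{p_b}$ is at least $c\lambda^\kappa/N$ for large $N$.*

The obstruction is the self-interaction $b^N_t(0)/N$ in (2). I do not claim optimality for odd kernels, for the first term of (4), or for (5).

**Method.** We follow the *forecast* obtained by running the nonlinear equation from the current empirical measure. For regular coefficients this is the master-equation method [9, 10]; see also [8]. The new point is that stability of the singular flow is controlled by translates of one nonnegative function $W$. The variance of the forecast of $W$ is at most $C\varepsilon\log N$ times the size of that forecast, which closes a stopping-time argument. The pathwise estimate also uses the idea of Lê's stochastic sewing lemma [11].

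## 2. Preliminaries

It suffices to treat large $N$, for which $N^{-1}\le\varepsilon\le N^{-c}$. We fix a large exponent $J$, depending on $m$ and the parameters. Events of probability $O(N^{-J})$ will be negligible.

### 2.1 The limiting field

Put $\omega=(\Lambda-|\beta_b|)/\alpha>0$. By (U), embedding and Young's inequality,
$$\|u_t\|_{p_b'}\le Ct^{-\omega},\qquad \|\nabla_x^i\nabla_v^jF_t\|_\infty\le C_{ij}\,t^{-i-(\Lambda+i+j)/\alpha}. \tag{6}$$
For $t\ge\lambda^{-\alpha}$, the even function $\phi^t_\lambda$ is supported in $\{|x|\le Ct/\lambda,\ |v|\le C/\lambda\}$. Use a second-order Taylor expansion for these $t$, and the bound on $\|F_t\|_\infty$ for smaller $t$. This gives
$$\|b^N_t*u_t-F_t\|_\infty\le Ce(t),\qquad e(t)=t^{-\Lambda/\alpha}(1+\lambda t^{1/\alpha})^{-2}. \tag{7}$$
By scaling, and by splitting the second integral at $t/2$,
$$\int_0^\infty e\le C\lambda^{\Lambda-\alpha},\qquad \int_0^t(t-r)^{-1/\alpha}e(r)\,dr\le C\mathfrak b(t),\qquad \mathfrak b(t):=\frac{\lambda^{-(\alpha-1-\Lambda)}}{1+\lambda t^{1/\alpha}}. \tag{8}$$

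Since $\Lambda<\alpha-1$, we can fix $\sigma>|\beta_b|$ and $1<q<1/\omega$ such that
$$\gamma:=(1+\sigma)/\alpha,\qquad \theta:=1-\gamma-1/q>0.$$

We use the following Volterra inequality, and its time reversal. Suppose that $0\le a\le\gamma$, $\|g\|_{L^q}\le C$, $0\le f\in L^{q'}$, and
$$f(r)\le \Xi(t-r)^{-a}+\int_r^t(r'-r)^{-\gamma}g(r')f(r')\,dr'. \tag{V}$$
Then $f(r)\le C\Xi(t-r)^{-a}$, and the integral is at most $C\Xi(t-r)^{\theta-a}$. Indeed, Hölder's inequality reduces (V) to the usual singular Gronwall inequality for $f^{q'}$, because $\gamma q'<1$.

### 2.2 The free semigroup

Let $\Gamma_h(x,v)=(x+hv,v)$, and let $\mathsf p_h$ be the density of $Y_h=(\int_0^hL_r\,dr,L_h)$. This density is even. With $\partial^h=h\nabla_x+\nabla_v$, the free semigroup satisfies
$$P_hf=(\mathsf p_h*f)\circ\Gamma_h,\qquad \nabla_vP_hf=(\partial^h\mathsf p_h*f)\circ\Gamma_h .$$
All derivatives of $\mathsf p_1$ are integrable. For $\alpha<2$, this holds because the small-jump part of $Y_1$ has a Schwartz density. The two components of $Y_h$ scale as $h^{1+1/\alpha}$ and $h^{1/\alpha}$. Since the kernel of $\mathcal R_j$ has mean zero for $j\ge1$, it follows that
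$$\|\mathcal R_j(\partial^h)^n\mathsf p_h\|_1\le Ch^{-n/\alpha}\min(1,2^{-j}h^{-1/\alpha})\qquad(n=0,1,\ h\le T). \tag{9}$$

For $0\le h'\le h/2$ we have $\mathsf p_h=\tilde{\mathsf p}*\mathsf p_{h'}$, where $\tilde{\mathsf p}$ is the density of $\Gamma_{h'}Y_{h-h'}$. There is a probability measure $\pi$, depending on $h,h',n$, such that
$$|(\partial^h)^n\tilde{\mathsf p}|\le Ch^{-n/\alpha}\,\pi*\mathsf p_h\qquad(n=0,1). \tag{10}$$
To see this, scale to $h=1$ and choose $\delta>0$ with $\mathsf p_1\ge c>0$ on the ball $B(0,\delta)$. For $g=(\partial^1)^n\tilde{\mathsf p}$, put $g^*(z)=\sup_{B(z,\delta)}|g|$. Sobolev's inequality gives $\|g^*\|_1\le C$, and $|g|\le Cg^**\mathsf p_1$.

### 2.3 A majorant for the kernel

For a probability measure $\nu$, define
$$\|f\|_\nu=\sup_{w\in\mathbb R^{2d}}\int|f(z+w)|\,\nu(dz).$$
This seminorm is monotone in $|f|$, translation invariant, and at most $\|f\|_\infty$.

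Let $R=N^{c_0}$, with $c_0$ large depending on $J$. Let $\chi$ be a smooth even cutoff at scale $R$, equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge2R$. Put
$$K_t=\chi b^N_t,\qquad K^w_t=K_t(w-\cdot).$$
For fixed $N$, all spatial derivatives of $K$ are bounded.

**Lemma 3.** *There are a number $M=CN\varepsilon\le N$ and even functions $W_t\ge1$, equal to $1$ for $|z|\ge2R$, with the following properties.*

*(a) $|K_t|\le M$ and $W_t\le M$. Both functions have Lipschitz constant at most $N^C$.*

*(b) $|\mathsf p_h*K_t|\le h^{-\sigma/\alpha}W_t$ for $h\in\{2^{-n}T:n\ge1\}$.*

*(c) $\|W_t\|_{u_t}\le\rho_*(t):=C_1t^{-\omega}$. In particular, $1\le\rho_*\in L^q(0,T)$.*

*(d) The function $\ell(h)=\sup_{t,w}\|\nabla_vP_hK^w_t\|_\infty+Mh^{\theta-1/\alpha}$ satisfies $\int_0^T\ell(h)h^{1/\alpha-1}dh\le CM$.*

*Proof.* Put $\lambda_*=\lambda^{1+\iota\alpha}$. We have $\|\phi^t_\lambda\|_{p_b'}=C\lambda^{[p_b]}$. An $x$-derivative costs a factor $C\lambda^{1+\alpha}$, and a $v$-derivative costs $C\lambda_*$. Hence
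$$M_j:=\sup_t\|\mathcal R_jb^N_t\|_\infty\le C2^{j|\beta_b|}\lambda^{[p_b]}\min(1,\lambda_*2^{-j}).$$
Since $|\beta_b|<1$, we get $\sum_jM_j\le CN\varepsilon$. In the same way, $\|\nabla b^N\|_\infty\le N^C$.

For $h\le2^{-j\alpha}$, Bernstein's inequality gives $\|\partial^h\mathsf p_h*\mathcal R_jb^N_t\|_\infty\le C2^jM_j$. For larger $h$, (9) gives the bound $C2^{-j}h^{-2/\alpha}M_j$. Integrating against $h^{1/\alpha-1}dh$ yields $CM_j$. Summing over $j$ proves (d) with $b^N$ in place of $K$.

Since $\mathbb E|Y_h|\le C$, every bounded $f$ satisfies
$$\|\mathsf p_h*(\chi f)-\chi\,(\mathsf p_h*f)\|_\infty\le C\|f\|_\infty/R. \tag{11}$$
Applying this to $f=\partial^hb^N$, and using $|\nabla\chi|\le C/R$, proves (d) for $K$.

With $h_n=2^{-n}T$, define
$$W_t(z)=1+\chi(z)\sum_{n\ge1}h_n^{\sigma/\alpha}\big(|\mathsf p_{h_n}*b^N_t|(z)+|\mathsf p_{h_n}*b^N_t|(-z)\big).$$
Then (a) is immediate, and (b) follows from (11). For $|\beta_b|<\sigma_1<\sigma$, (9) gives
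$$\|\mathsf p_h*b^N_t\|_{p_b}\le\|\mathsf p_h*b_t\|_{p_b}\le Ch^{-\sigma_1/\alpha}.$$
Thus $\|W_t-1\|_{p_b}\le C$, and (c) follows from (6). ∎

Apply (10) first with $h'=0$. Then apply it with a dyadic $h'\in(h/4,h/2]$, together with Lemma 3(b), which gives
$$|\nabla_v^nP_hK^w_t(z)|\le Ch^{-(n+\sigma)/\alpha}(\pi*\mathsf p_h*W_t)(w-\Gamma_hz).$$
We obtain, for $n=0,1$ and a probability measure $\pi'$ independent of $f$,
$$|\nabla^n_vP_hf|\le Ch^{-n/\alpha}\,\pi'*P_h|f|, \tag{12}$$
$$\|\nabla_v^nP_hK^w_t\|_\nu\le Ch^{-(n+\sigma)/\alpha}\|P_hW_t\|_\nu, \tag{13}$$
$$\sup_z\int|\nabla^n_vP_hK^w_t(z)|\,\nu(dw)\le Ch^{-(n+\sigma)/\alpha}\|W_t\|_\nu. \tag{14}$$

Let $S_{s,t}$ be the nonlinear flow on probability measures defined by (1) with the smooth kernel $K$. Put $\bar u_t=S_{0,t}\mu_0$ and
$$\Omega_0=\Big\{\max_i\big(|\xi_i|+\sup_{t\le T}|L^i_t|\big)\le\sqrt R\Big\}.$$
By the moment assumption, $\mathbb P(\Omega_0^c)\le N^{-J}$ if $c_0$ is large. All drifts under consideration have time integral at most $CN$. Consequently:

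- $u_t$ and $\bar u_t$ give mass at most $N^{-J}$ to $\{|z|>R/2\}$.
- On $\Omega_0$, all particles stay in $\{|z|\le R/2\}$, so the particle systems with kernels $b^N$ and $K$ coincide.

**In Sections 3–5 the particles therefore interact through $K$.** This changes (4) by at most $2N^{-J}$, and (5) by at most $CN^{1-J/m}$.

## 3. Deterministic stability

For a flow $\nu_r=S_{s,r}\nu$ on $[s,T']\subset[0,T]$, write
$$B_r=K_r*\nu_r,\qquad \rho(r)=\|W_r\|_{\nu_r}\in[1,M].$$
Call the flow **good** if $\|\rho\|_{L^q(s,T')}\le5\|\rho_*\|_{L^q(0,T)}$. All constants in this section are uniform over good flows. We use Duhamel's formula, valid for bounded Borel $f$:
$$\langle\nu_t,f\rangle=\langle\nu_r,P_{t-r}f\rangle+\int_r^t\langle\nu_{r'},B_{r'}\cdot\nabla_vP_{t-r'}f\rangle\,dr'. \tag{15}$$

**Lemma 4.** *Along a good flow, for $s\le r\le t$,*
$$\|B_t\|_\infty\le C\rho(t)(t-s)^{-\sigma/\alpha},\qquad \|P_{t-r}|f|\|_{\nu_r}\le C\|f\|_{\nu_t}.$$

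*Proof.* Put $I(r,t)=\int_r^t(t-r')^{-1/\alpha}\|B_{r'}\|_\infty dr'$. Apply (15) to translates of $|f|$, and use (12) and Gronwall's inequality in $r$. This gives
$$\|P_{t-r}|f|\|_{\nu_r}\le e^{CI(r,t)}\|f\|_{\nu_t}. \tag{16}$$

Fix $r$. As long as $I(r,t)\le1$, formula (15) with $f=K^w_t$, together with (13) and (16), gives
$$\|B_t\|_\infty\le C\rho(t)\Big[(t-r)^{-\sigma/\alpha}+\int_r^t(t-r')^{-\gamma}\|B_{r'}\|_\infty dr'\Big].$$
By (V) for $\|B\|_\infty/\rho$, we get $\|B_t\|_\infty\le C\rho(t)(t-r)^{-\sigma/\alpha}$. Hölder's inequality then gives $I(r,t)\le C(t-r)^\theta$.

Since $I(r,\cdot)$ is continuous, these bounds hold for $t-r\le h_0$, with a uniform $h_0>0$. Taking $r=s\vee(t-h_0)$ proves the first claim. It implies $I\le C$, so (16) proves the second. ∎

Choose $C_F\ge T^{\Lambda/\alpha}$ with $\|F_r\|_\infty\le C_Fr^{-\Lambda/\alpha}$. Call a measurable drift $A$ **admissible** if
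$$\|A_r\|_\infty\le\|B_r\|_\infty+C_F(r-s)^{-\Lambda/\alpha}.$$
For $\varphi\in C_b$, let $\psi=\psi^{A,\varphi}$ solve, on $[s,t]$,
$$\psi_r=P_{t-r}\varphi+\int_r^tP_{r'-r}\Big[A_{r'}\cdot\nabla_v\psi_{r'}+\int K^w_{r'}\cdot\nabla_v\psi_{r'}(w)\,\nu_{r'}(dw)\Big]dr'. \tag{17}$$
Picard iteration gives a unique solution with $(t-r)^{1/\alpha}\nabla_v\psi_r$ bounded.

Let $0\le\beta\le\sigma$. A bounded family $\Phi\subset C_b$ has **size $(\Xi,\beta)$** if
$$\Big\|\sup_{\varphi\in\Phi}|\nabla^n_vP_{t-r}\varphi|\Big\|_{\nu_r}\le\Xi(t-r)^{-(n+\beta)/\alpha}\qquad(s\le r<t,\ n=0,1).$$
We also allow $\beta=-1$. In that case only $n=1$ is required here, and only $n=1$ is asserted in Lemma 5(b). By (12), (13) and Lemma 4:

- the family $\{\varphi:|\varphi|\le f\}$ has size $(C\|f\|_{\nu_t},0)$;
- each component of $K^w_t$ has size $(C\rho(t),\sigma)$.

**Lemma 5.** *Along a good flow:*

*(a) For admissible $A$,*
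$$\|\psi_r\|_\infty\le C\|\varphi\|_\infty,\qquad \|\nabla_v\psi_r\|_\infty\le\|\nabla_vP_{t-r}\varphi\|_\infty+C(t-r)^{\theta-1/\alpha}\|\varphi\|_\infty .$$

*(b) Let $\Phi$ have size $(\Xi,\beta)$. Let $\Psi^n_r$ be the pointwise supremum of $|\nabla^n_v\psi^{A,\varphi}_r|$ over $\varphi\in\Phi$ and admissible $A$. Then*
$$\|\Psi^n_r\|_{\nu_r}\le C\Xi(t-r)^{-(n+\beta)/\alpha}.$$

*Proof.* Put $g(r')=\rho(r')+(r'-s)^{-\omega}$, so that $\|g\|_{L^q}\le C$. For $s\le r<r'$, Lemma 4 gives
$$\|A_{r'}\|_\infty\le Cg(r')(r'-r)^{-\sigma/\alpha}.$$
By (12) and (14), $\nabla_v^n$ of the integrand in (17) has supremum norm at most
$$C(r'-r)^{-(n+\sigma)/\alpha}g(r')\|\nabla_v\psi_{r'}\|_\infty .$$
Apply (V) for $n=1$, and then Hölder's inequality for $n=0$. This proves (a).

The suprema in (b) are lower semicontinuous, and are finite by (a). Since (12) is a pointwise bound, we may take the supremum over $A$ and $\varphi$ before applying $\|\cdot\|_{\nu_r}$. Then (12), (13) and Lemma 4 give
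$$\|\Psi^n_r\|_{\nu_r}\le\Xi(t-r)^{-(n+\beta)/\alpha}+C\int_r^t(r'-r)^{-(n+\sigma)/\alpha}g(r')\|\Psi^1_{r'}\|_{\nu_{r'}}dr'.$$
Conclude as in (a). ∎

Let $\nu'_r$ be the laws of another kinetic process, with drift $B'$. Substituting (17) into the two Duhamel formulas and using Fubini's theorem gives
$$\begin{aligned}\langle\nu'_t-\nu_t,\varphi\rangle=\langle\nu'_s-\nu_s,\psi_s\rangle&+\int_s^t\langle\nu'_r-\nu_r,(B'_r-A_r)\cdot\nabla_v\psi_r\rangle\,dr\\&+\int_s^t\langle\nu_r,(B'_r-K_r*\nu'_r)\cdot\nabla_v\psi_r\rangle\,dr.\end{aligned} \tag{18}$$

**Lemma 6 (mollification error).** *We have $\|W_t\|_{\bar u_t}\le2\rho_*(t)$ on $(0,T]$, so $\bar u$ is good. Moreover,*
$$\|u_t-\bar u_t\|_{\rm var}\le C\mathfrak b(t)+CN^{1-J},\qquad \int_0^T\|K_t*(u_t-\bar u_t)\|_\infty dt\le C\lambda^{\Lambda-\alpha}+CN^{2-J}.$$

*Proof.* Let $[0,T']$ be the maximal interval on which $\bar u$ is good. Use (18) there with $\nu=\bar u$, $\nu'=u$ and $A=B'=F$. The tail bounds give $\langle\bar u_r,|(K_r-b^N_r)*u_r|\rangle\le CN^{1-J}$. By (7),
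$$|\langle u_t-\bar u_t,\varphi\rangle|\le C\int_0^te(r)\|\nabla_v\psi_r\|_{\bar u_r}dr+CN^{1-J}\|\varphi\|_\infty. \tag{19}$$
Taking translates of $W_t$ for $\varphi$, and using Lemma 5(b) and (8), we get
$$\|W_t\|_{\bar u_t}\le\rho_*(t)+C\lambda^{-(\alpha-1-\Lambda)}\|W_t\|_{\bar u_t}+CN^{2-J}.$$
Hence $\|W_t\|_{\bar u_t}\le2\rho_*(t)$ for large $N$. This forces $T'=T$.

The variation bound follows from (19) and (8). For $\varphi=K^w_t$, the integral in (19) is at most $C\rho_*(t)\int_0^t(t-r)^{-\gamma}e(r)\,dr$. Integrate in $t$, using $\int_r^T\rho_*(t)(t-r)^{-\gamma}dt\le C$. ∎

**Lemma 7 (changing one particle).** *Suppose the flow from $(s,\nu)$ is good. Let $\nu'=\nu+\eta/N$ be a probability measure with $\|\eta\|_{\rm var}\le2$. Put $D_r=N(S_{s,r}\nu'-S_{s,r}\nu)$. Then $\|D_r\|_{\rm var}\le C$, the drift $B'=B+K*D/N$ is admissible, and*
$$\langle D_t,\varphi\rangle=\langle\eta,\psi^{B',\varphi}_s\rangle=\langle\eta,\psi^{B,\varphi}_s\rangle+\frac1N\int_s^t\langle D_r,(K_r*D_r)\cdot\nabla_v\psi^{B,\varphi}_r\rangle\,dr. \tag{20}$$
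*If $\nu=\frac1N\sum_i\delta_{z_i}$, write $D^{i,y}$ for the difference associated with $\eta=\delta_{z_i+(0,y)}-\delta_{z_i}$. Then, for $0\le f\in C_b$,*
$$\|K_r*D^{i,y}_r\|_\infty\le C|y|\,\ell(r-s),\qquad \frac1N\sum_i\langle|D^{i,y}_r|,f\rangle\le C\big(1\wedge|y|(r-s)^{-1/\alpha}\big)\|f\|_{\nu_r}. \tag{21}$$

*Proof.* The identities (20) are (18) with $A=B'$ and with $A=B$.

While $\|K*D\|_\infty\le N$, the drift $B'$ is admissible, and Lemma 5(a) gives $\|D\|_{\rm var}\le C_2$. By (15),
$$\|D_{r+h}\|_{\rm var}\le\|D_r\|_{\rm var}+CNMh^{1-1/\alpha}.$$
Also $(C_2+1)M\le N$ for large $N$. Induction over sufficiently short time steps therefore proves the first two assertions.

The first bound in (21) follows from (20) and Lemma 5(a). For the second, apply Lemma 5(b) to $\{|\varphi|\le f\}$ with terminal time $r$. By (20), $\langle|D^{i,y}_r|,f\rangle$ is bounded by each of
$$\Psi^0_s(z_i)+\Psi^0_s(z_i+(0,y)),\qquad |y|\int_0^1\Psi^1_s(z_i+(0,ay))\,da .$$
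Average over $i$. ∎

## 4. The forecast process

We reveal the initial data one particle at a time, at negative times. For $n=0,\dots,N-1$ and $s\in[n-N,n-N+1)$, put
$$\mu^N_s=\frac1N\sum_{i\le n}\delta_{\xi_i}+\frac{N-n}N\mu_0,\qquad \mathcal F_s=\sigma(\xi_1,\dots,\xi_n).$$
For $s\ge0$, use the usual filtration. Write $s^+=s\vee0$, and define
$$\nu^s_t=S_{s^+,t}\,\mu^N_s,\qquad \tau=\inf\{s\in[-N,T]:\nu^s\text{ is not good on }[s^+,T]\},$$
with $\inf\emptyset=\infty$. Thus $\nu^{-N}_t=\bar u_t$ and $\nu^t_t=\mu^N_t$.

The flow depends continuously on its initial time and initial measure, and $W_t$ is bounded and Lipschitz. Hence $\|W_t\|_{\nu^s_t}$ and its $L^q$ norm in $t$ are càdlàg in $s$. In particular, $\nu^{s-}$ is good for $s\le\tau$.

### 4.1 Itô's formula

Fix $t$ and $\varphi\in C^\infty_b(\mathbb R^{2dk})$, and let $U(s,\nu)=\langle(S_{s,t}\nu)^{\otimes k},\varphi\rangle$. Let $\psi$ solve (17) with $A=B$ and terminal value $\varphi^\nu$. Here $\varphi^\nu$ is the sum of the $k$ functions obtained by integrating all but one variable of $\varphi$ against $S_{s,t}\nu$.

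In this subsection only, constants may depend on $N$ and goodness is not needed. Since $K$ has bounded derivatives, solutions of (17) with smooth drift and terminal value are bounded in every $C^n_b$. By (18), the flow is Lipschitz in the norm $\|\cdot\|_*$ dual to $C_b^2$, and
$$U(s,\nu')-U(s,\nu)=\langle\nu'-\nu,\psi_s\rangle+O(\|\nu'-\nu\|_*^2). \tag{22}$$

For $\nu=\frac1N\sum_i\delta_{z_i}$, the function $U(s,\nu)$ is smooth in $(z_i)$ with bounded derivatives, by smooth dependence on initial conditions. Combining (22) with $U(s,\nu)=U(s+h,S_{s,s+h}\nu)$ shows that it is absolutely continuous in $s$, with
$$\partial_sU=-\big\langle\nu,(v\cdot\nabla_x+\Delta_v^{\alpha/2}+(K_s*\nu)\cdot\nabla_v)\psi_s\big\rangle .$$

Let $G_i(y)$ be the change in $U$ when $z_i$ is replaced by $z_i+(0,y)$, and put
$$\mathcal E_i(y)=G_i(y)-N^{-1}\big[\psi_s(z_i+(0,y))-\psi_s(z_i)\big].$$
By (22), $\nabla_{z_i}U=N^{-1}\nabla\psi_s(z_i)$, so the terms linear in $\psi_s$ cancel in Itô's formula. Consequently $U_s:=U(s^+,\mu^N_s)$ decomposes as
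$$U_s=U_{-N}+\mathcal M_s+\mathcal A_s,$$
where $\mathcal M$ is a martingale and $\mathcal A$ is predictable. For $s>0$,
$$d\mathcal A_s=\sum_i(\Delta^{\alpha/2}\mathcal E_i)(0)\,ds,\qquad d\langle\mathcal M\rangle_s=\sum_i(\Delta^{\alpha/2}G_i^2)(0)\,ds. \tag{23}$$
On $[-N,0]$ we use the discrete Doob decomposition.

We estimate (23) with the following elementary implication for $g\in C_b^2(\mathbb R^d)$:
$$|g(y)|\le a'|y|\,(1\wedge a|y|)\ \text{ for all }y\quad\Longrightarrow\quad|\Delta^{\alpha/2}g(0)|\le Ca'a^{\alpha-1}. \tag{24}$$
For $\alpha<2$, integrate against $|y|^{-d-\alpha}dy$. For $\alpha=2$, let $y\to0$. The same argument applies to an integral of such bounds.

### 4.2 Drift and variance

**Lemma 8.** *Let $k=1$, and stop all processes at a stopping time $\tau'\le\tau\wedge t$. Suppose $\varphi$ has size $(\Xi,\beta)$ along $\nu^s$ for every $s<\tau'$.*

*(a) $|\mathcal A|\le C\varepsilon\|\varphi\|_\infty$.*

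*(b) For $s\ge0$, the total variation of $\mathcal A$ on $(s,t]$ is at most $C\varepsilon\,\Xi\,(t-s)^{1-(1+\beta)/\alpha}$.*

*(c) Suppose also that $\beta\ge0$, $|\varphi|\le M$ and $\mathrm{Lip}\,\varphi\le N^C$. Then the jumps of $\mathcal M$ are at most $C\varepsilon$, and for $0\le s\le t$,*
$$|\mathcal A|\le C\varepsilon\,\Xi\log N,\qquad \langle\mathcal M\rangle_s\le C\varepsilon\,\Xi\,(t-s)^{-\beta/\alpha}\log N.$$

*Proof.* **Positive times.** By (20), (21) and Lemma 5(b),
$$\sum_i|\mathcal E_i(y)|\le\frac{C\Xi}N\int_s^t|y|\,\ell(r-s)\big(1\wedge|y|(r-s)^{-1/\alpha}\big)(t-r)^{-(1+\beta)/\alpha}dr .$$
By (24),
$$\Big|\frac{d\mathcal A_s}{ds}\Big|\le\frac{C\Xi}N\int_s^t\ell(r-s)(r-s)^{1/\alpha-1}(t-r)^{-(1+\beta)/\alpha}dr.$$
Fubini's theorem and Lemma 3(d) prove (b). Every $\varphi$ has size $(C\|\varphi\|_\infty,0)$, so this also bounds the contribution of positive times to (a).

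Under the assumptions of (c), Lemma 5(a) gives $|G_i(y)|\le C\varepsilon$. It also gives $|G_i(y)|\le C|y|\tilde\ell(t-s)/N$, where
$$\tilde\ell(h)=\min(Mh^{-1/\alpha},N^C)+Mh^{\theta-1/\alpha},\qquad \int_0^T\tilde\ell(h)h^{1/\alpha-1}dh\le CM\log N .$$
As in the proof of (21), Lemma 5(b) gives
$$\sum_i|G_i(y)|\le C\Xi(t-s)^{-\beta/\alpha}\big(1\wedge|y|(t-s)^{-1/\alpha}\big).$$
Use $\sum_iG_i^2\le\max_i|G_i|\sum_i|G_i|$, apply (24), and integrate in time. This gives the required bracket bound.

**Sampling steps.** At the $n$-th step, Lemma 7 applies with $\eta=\delta_{\xi_n}-\mu_0$. The increment of $U$ is $\langle D_t,\varphi\rangle/N$. The term $\langle\eta,\psi_0^{B,\varphi}\rangle$ in (20) has conditional mean zero. Writing $\mathbb E'$ for expectation over $\xi_n$, we get
$$|\Delta\mathcal A|\le\frac{CM}{N^2}\int_0^t\mathbb E'\langle|D_r|,|\nabla_v\psi^{B,\varphi}_r|\rangle\,dr .$$
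This is at most $CM\|\varphi\|_\infty/N^2$, which completes (a).

Before this step, the current measure dominates $\frac{N-n+1}N\mu_0$. Hence (20) and Lemma 5(b) give
$$\mathbb E'\langle|D_r|,f\rangle\le\frac{CN}{N-n+1}\|f\|_{\nu_r},\qquad \mathbb E'|\langle D_t,\varphi\rangle|\le\frac{CN}{N-n+1}\,\Xi\, t^{-\beta/\alpha}.$$
In case (c), the increment of $U$ is at most $C\varepsilon$. Its conditional mean is therefore at most $C\varepsilon\Xi/(N-n+1)$ in absolute value, and its conditional variance is at most $C\varepsilon\Xi t^{-\beta/\alpha}/(N-n+1)$. Summing over $n$ completes (c). ∎

### 4.3 The forecast stays good

**Proposition 9.** *We have $\mathbb P(\tau\le T)\le2N^{-J}$. For each $0\le s<t\le T$, with probability at least $1-CN^{-J}$,*
$$\|K_t*(\nu^s_t-\bar u_t)\|_\infty\le C\sqrt\varepsilon\,\log^2N\;\rho_*(t)(t-s)^{-\sigma/\alpha}. \tag{25}$$

*Proof.* Fix $t$, and let
$$\tau_t=t\wedge\tau\wedge\inf\{s:\|W_t\|_{\nu^s_t}>4\rho_*(t)\}.$$
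Consider two families of test functions $\varphi^w$: the translates $W_t(w-\cdot)$ with $\beta=0$, and the components of $K^w_t$ with $\beta=\sigma$. Before $\tau_t$, each function has size $(C\rho_*(t),\beta)$. We may mollify $W_t$ with uniform error $1/N$. This preserves all the bounds used in Lemma 8(c).

Freedman's inequality [12] states that a martingale starting at zero, with jumps at most $a$ and predictable bracket at most $V$, satisfies
$$\mathbb P(\sup|\mathcal M|\ge x)\le2\exp\Big(-\frac{x^2}{2(V+ax)}\Big).$$
Together with Lemma 8(c), it shows that for each $w$,
$$\sup_{s'\le s\wedge\tau_t}|\langle\nu^{s'}_t-\bar u_t,\varphi^w\rangle|\le C\sqrt\varepsilon\,\log^2N\;\rho_*(t)(t-s)^{-\beta/\alpha}, \tag{26}$$
except with probability $2e^{-c\log^2N}$. For $\beta=0$ we may take $s=t$.

We next make (26) simultaneous in $w$. For $|w|\le3R$, use the Lipschitz bounds and a net of $N^C$ points. For $|w|>3R$, the function $\varphi^w$ is constant on $\{|z|\le R/2\}$. On $\Omega_0$, every forecast gives mass at most $CN^{-J}$ to the complement of that ball, by the tail argument of §2.3. So on $\Omega_0$, (26) holds for all $w$, outside an event of probability $N^Ce^{-c\log^2N}$.

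For the first family, (26) and Lemma 6 give $\|W_t\|_{\nu^{s'}_t}\le3\rho_*(t)$ for all $s'\le\tau_t$. Right-continuity then forces $\tau_t=t\wedge\tau$. In particular, uniformly in $t$,
$$\mathbb P\big(\Omega_0,\ \tau\le t,\ \|W_t\|_{\nu^\tau_t}>3\rho_*(t)\big)\le N^Ce^{-c\log^2N}. \tag{27}$$

On $\{\tau\le T\}$, the $L^q(\tau^+,T)$ norm of $t\mapsto\|W_t\|_{\nu^\tau_t}$ is at least $5\|\rho_*\|_{L^q}$. Since $W\le N$, this function exceeds $3\rho_*$ on a set of times of measure at least $cN^{-q}$. Integrating (27) in $t$ gives
$$\mathbb P(\Omega_0,\ \tau\le T)\le N^{C}e^{-c\log^2N}.$$
This proves the first claim. Now (25) follows from (26) for the second family. ∎

## 5. Proof of Theorem 1

### 5.1 Total variation

By Lemma 6 and $\|u_t^{\otimes k}-\bar u_t^{\otimes k}\|_{\rm var}\le k\|u_t-\bar u_t\|_{\rm var}$, it suffices to compare the particles with $\bar u_t^{\otimes k}$. Let $\varphi\in C^\infty_b$ with $|\varphi|\le1$.

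For $k=1$, exchangeability gives $\mathbb E\varphi(Z^{N,1}_t)=\mathbb EU_t$. By optional stopping, Lemma 8(a) and Proposition 9,
$$|\mathbb EU_t-\langle\bar u_t,\varphi\rangle|\le C\varepsilon+2\mathbb P(\tau\le T)\le C\varepsilon .$$

Now let $k\ge2$ and $h=t\wedge N^{-\alpha/(\alpha-1)}$. For both laws, replace $\varphi$ at time $t$ by $P_h^{\otimes k}\varphi$ at time $t'=t-h$. By Duhamel's formula, this costs at most $CkMh^{1-1/\alpha}\le Ck\varepsilon$. If $t'=0$, we are done.

Otherwise, replace the $k$-particle law at time $t'$ by $\mathbb E(\mu^N_{t'})^{\otimes k}$. This costs at most $k(k-1)/N$. Apply §4.1 to
$$U_s=\langle(\nu^s_{t'})^{\otimes k},P_h^{\otimes k}\varphi\rangle .$$
Taylor expansion of the tensor product splits each remainder into two parts.

The first part is the remainder in (20) for a test function bounded by $k$. The proof of Lemma 8(a) bounds its total contribution by $Ck\varepsilon$.

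The second part is at most $k^2N^{-2}\|P_h^*D_{t'}\|_{\rm var}^2$. The sampling steps therefore contribute at most $Ck^2/N$. At positive times, Lemma 5(a) gives
$$\|P_h^*D^{i,y}_{t'}\|_{\rm var}\le C\big(1\wedge|y|\,a(t'-s)\big),\qquad a(r)=(r+h)^{-1/\alpha}+r^{\theta-1/\alpha}.$$
By (24), these times contribute at most
$$Ck^2N^{-1}\int_0^Ta(r)^\alpha dr\le Ck^2N^{-1}\log N.$$
Stopping at $\tau$ as before proves (4). ∎

### 5.2 Pathwise convergence

**Step 1: stability of the limiting equation.** Two kinetic paths with the same initial position satisfy $|X_t-X'_t|\le t\sup_{r\le t}|V_r-V'_r|$. By (6),
$$|F_t(Z_t)-F_t(Z'_t)|\le Ct^{-(1+\Lambda)/\alpha}\sup_{r\le t}|V_r-V'_r|. \tag{28}$$
The coefficient is integrable, because $1+\Lambda<\alpha$. Picard iteration therefore gives the unique strong solution $Z^1$, and its marginals are $u_t$.

Put $\bar B=K*\bar u$ and
$$I_t=\int_0^t(K_r*\mu^N_r-\bar B_r)(Z^{N,1}_r)\,dr.$$
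Decompose
$$\bar B-F=K*(\bar u-u)+(b^N*u-F)+(K-b^N)*u.$$
Lemma 6, (7) and (8) control the first two terms. At $Z^{N,1}_r$, the last term is at most $N^{1-J}$ on $\Omega_0$, and it is always at most $N$. Take $m\ge2$. By (28) and Gronwall's inequality, for $J$ large,
$$\Big\|\sup_t|Z^{N,1}_t-Z^1_t|\Big\|_{L^m}\le C\Big\|\sup_t|I_t|\Big\|_{L^m}+C\lambda^{\Lambda-\alpha}+C/N. \tag{29}$$

**Step 2: the forecast of a tagged particle.** Give each particle a mark that is constant in time: $1$ for the first particle and $0$ for the others. Test functions may depend on the mark. Translations, $P_h$, $K$ and $W$ ignore it, so goodness is unchanged. The proofs of Lemmas 4, 5 and 7, of (23), and of Lemma 8(b) apply verbatim on $\mathbb R^{2d}\times\{0,1\}$.

Take $\varphi=N\mathbf 1_{\{\text{mark}=1\}}f$. Then $U_t=f(Z^{N,1}_t)$ and $U_s=\langle\vartheta^s_t,f\rangle$ for $s\ge0$. Here $\vartheta^s_t$ is the time-$t$ law of the kinetic process started from $Z^{N,1}_s$ at time $s$, with drift $K_r*\nu^s_r$.

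The marked mass is $1/N$, so $\varphi$ has size $(C\|f\|_\infty,0)$. If $f=f(v)$ is $1$-Lipschitz, it also has size $(1,-1)$. Write $\mathbb E_s=\mathbb E[\,\cdot\,|\mathcal F_s]$ and $\Pi_s=\mathbb P(\tau\le T\mid\mathcal F_s)$. In these two cases, Lemma 8(b) gives
$$|\mathbb E_sf(Z^{N,1}_t)-\langle\vartheta^s_t,f\rangle|\le\begin{cases}C\|f\|_\infty(\varepsilon+\Pi_s),\\ C\varepsilon(t-s)+2MT\,\Pi_s.\end{cases} \tag{30}$$
In the second case, the contribution after $\tau$ is bounded by driving the true particle and its forecast with the same noise, since both drifts are at most $M$.

Apply the second bound to $f=n\tanh(v_j/n)$ and let $n\to\infty$. This is legitimate because the noise increments are integrable and centred. Apply the first bound at each time $r$ to the components of $\bar B_r$, and integrate in $r$. Subtracting the two results gives
$$|\mathbb E_s(I_t-I_s)|\le\int_s^t\Big[\|K_r*(\nu^s_r-\bar u_r)\|_\infty+C\varepsilon(1+\|\bar B_r\|_\infty)\Big]dr+CM\Pi_s .$$

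Put $a=1-\sigma/\alpha-1/q=1/\alpha+\theta\in(\frac12,1)$ and $\delta_N=\sqrt\varepsilon\log^2N$. Proposition 9, Lemma 4 and Hölder's inequality give
$$\|\mathbb E_s(I_t-I_s)\|_{L^m}\le C\delta_N(t-s)^a+CN^{1-J/m}.$$
We also have $|I_t-I_s|\le2N(t-s)$. For $J\ge2m/(1-a)$,
$$\min\big(N^{1-J/m},N(t-s)\big)\le N^{-1}(t-s)^a.$$
Therefore
$$\|\mathbb E_s(I_t-I_s)\|_{L^m}\le C\delta_N(t-s)^a. \tag{31}$$

**Step 3: sewing.** Let $\Sigma_n$ be the sum of $\mathbb E_r(I_{r'}-I_r)$ over the $2^n$ dyadic subintervals $[r,r']$ of $[s,t]$. Since $I$ is Lipschitz, Burkholder's inequality shows that $\Sigma_n\to I_t-I_s$ in $L^m$.

If $\bar r$ denotes the midpoint of $[r,r']$, then
$$\Sigma_{n+1}-\Sigma_n=\sum(\mathbb E_{\bar r}-\mathbb E_r)(I_{r'}-I_{\bar r}).$$
This is a sum of martingale differences. By Burkholder's inequality and (31), its $L^m$ norm is at most $C\delta_N(t-s)^a2^{n(1/2-a)}$. Summing over $n$ gives
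$$\|I_t-I_s\|_{L^m}\le C\delta_N(t-s)^a.$$
Since $am>1$, Kolmogorov's criterion gives $\|\sup_t|I_t|\|_{L^m}\le C\delta_N$. With (29), this proves (5). ∎

## 6. Proof of Theorem 2

Choose $0\le g\in C_c^\infty$ equal to $1$ on a centred box containing the support of $\phi$. For $\lambda\ge1$, set
$$h^\lambda_t(x,v)=\mathbf 1_{\{T/2\le t\le T\}}\,\lambda^\kappa g\big(\lambda^{1+\alpha}(x-\iota tv),\lambda v\big).$$

**These functions are uniformly bounded in $B^{\beta_b}_{p_b}$.** We have $\|h^\lambda_t\|_{p_b}\le C\lambda_*^{|\beta_b|}$, where $\lambda_*=\lambda^{1+\iota\alpha}$. This handles the blocks with $2^j\ge\lambda_*$.

If $\iota=0$ and $2^j\le\lambda$, Young's inequality gives
$$2^{j\beta_b}\|\mathcal R_jh^\lambda_t\|_{p_b}\le C(2^j/\lambda)^{Q-\kappa}\le C.$$

Let $\iota=1$ and $\lambda\le2^j\le C\lambda_*$. Bound the kernel of $\mathcal R_j$ by a product of rapidly decaying functions of $x$ and of $v$. Convolution in $x$ is bounded on $L^{p_b}$. Convolution in $v$ produces a function bounded by
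$$C\lambda^\kappa(2^j/\lambda_*)^d\,(1+2^j|v-x/t|)^{-d-1}(1+\lambda|v|)^{-d-1}.$$
Hence
$$\|\mathcal R_jh^\lambda_t\|_{p_b}\le C\lambda_*^{|\beta_b|}(2^j/\lambda_*)^{d/p'_{x,b}}\le C2^{j|\beta_b|}.$$
The first of these bounds also holds for $\sum_{i\le j}\mathcal R_i$. Using it with $2^j$ a fixed multiple of $\lambda$, we see that all lower blocks have norm at most
$$C\lambda^{(1+\alpha)|\beta_b|-\alpha d/p'_{x,b}}\le C.$$
This proves the uniform bound.

By [2, Theorem 1.3(A), (i), (iii)], equation (1) is solvable on $[0,T]$ for all kernels in a sufficiently small ball, with uniform constants in (U). We choose $c>0$ below so that our kernels lie in that ball. Let $e_1$ be the first coordinate vector, and put $Y=(V_0+L_T)\cdot e_1$. This random variable has a positive continuous density.

**(a)** Take $b=c\sum_{n\ge1}n^{-2}h^{2^n}e_1$. Then $b^N\cdot e_1\ge0$. Keeping only the term with $2^n\le\lambda<2^{n+1}$ gives
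$$b^N_t(0)\cdot e_1\ge c'\lambda^\kappa/\log^2\lambda\qquad(T/2\le t\le T).$$
The self-interaction alone therefore makes $V^{N,1}_T\cdot e_1$ stochastically larger than $Y+c''\lambda^\kappa/(N\log^2\lambda)$. This tends to infinity when $\zeta\kappa>1$, while $u_T$ is a fixed probability measure.

**(b)** Take $b=ch^\lambda e_1$ with $\lambda=N^\zeta$. As in (a),
$$\mathbb P(V^{N,1}_T\cdot e_1\le0)\le\mathbb P(Y\le-c'\lambda^\kappa/N).$$
By (U), $\|u_t\|_\infty\le C$ for $t\ge T/2$. So $\|F_t\|_\infty\le C\|b_t\|_1\le C\lambda^{\kappa-Q}$, and
$$\mathbb P(V_T\cdot e_1\le0)\ge\mathbb P(Y\le-C\lambda^{\kappa-Q}).$$
Since $\zeta>1/Q$, we have $\lambda^{\kappa-Q}=o(\lambda^\kappa/N)$. Also $\lambda^\kappa/N\le1$. The two probabilities therefore differ by at least a constant times $\lambda^\kappa/N$. ∎
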